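\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\CQFD}{\hfill $\square$\par\medskip}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ESN}{{\rm ESN}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremal shot noises: limit laws and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study, as $\lambda\to\infty$, the extremal shot noise
$$M_\lambda(y)=\sup\{mh(y-x);\ (x,m)\in\Phi_\lambda\},$$
where $h$ is continuous and $\Phi_\lambda$ is a Poisson process with intensity $\lambda\,dx\,G(dm)$. Dombry proved that $M_\lambda$, once rescaled, converges to a max-stable storm process if $G$ has a regularly varying tail and $h$ satisfies an integrability condition. We give a necessary and sufficient condition for this convergence. We show that for Dombry's shape functions regular variation is forced, and that for general shape functions every continuous stationary Fr\'echet max-stable field is a limit. When $h$ is a nonincreasing function of a norm, we solve the whole limit problem. For arbitrary $G$, and arbitrary normalizations of the values and of the space variable, we find all nonconstant continuous limits and their domains of attraction. They form three families, of Fr\'echet, Gumbel and Weibull type.
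\end{abstract}

\section{Introduction}
This paper deals with the high intensity limits of extremal shot noises, that is, of the random fields
$$
M_\lambda(y)=\sup\{mh(y-x);\ (x,m)\in\Phi_\lambda\},\quad y\in\bbR^d.
$$
Here $\Phi_\lambda$ is a Poisson process on $\bbR^d\times(0,\infty)$ with intensity $\lambda\,dx\,G(dm)$, and $h\geq0$ is the shape function. We write $\ESN(h,\lambda G)$ for the law of $M_\lambda$, and $\bar G(t)=G((t,\infty))$.

Two applications motivate the model. In the rainfall model of Smith \cite{Sm}, a point $(x,m)$ is a storm, and the usual shape is a Gaussian density. Taking for $G$ the measure $G_\xi$ with tail $t^{-\xi}$ gives a max-stable field, the storm process. In wireless networks, $(x,m)$ is an antenna and $M_\lambda(y)$ is the strongest signal received at $y$. Standard shapes are then $(1+A|x|)^{-\beta}$ and $(A\max(r_0,|x|))^{-\beta}$. All these shapes are nonincreasing functions of a norm.

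Since $M_n$ is the maximum of $n$ independent copies of $M_1$, the behavior of $M_\lambda$ for large $\lambda$ is a problem of extreme value theory. Dombry \cite[Theorem 3.1]{Do} proved the following. Let $\bar G$ be regularly varying with index $-\xi<0$, written $\bar G\in RV_{-\xi}$. Let $h$ be continuous, put $h^+(x)=\sup_{|z|\leq1}h(x+z)$, and assume
$$
({\bf C}_\xi)\qquad \int h^+(x)^{\xi-\delta}dx<\infty\quad\mbox{for some }\delta\in(0,\xi).
$$
Then, with $a_\lambda=\inf\{t>0;\ \bar G(t)\leq1/\lambda\}$,
\begin{equation}\label{eq:storm}
a_\lambda^{-1}M_\lambda\Longrightarrow\ESN(h,G_\xi)
\end{equation}
in the space of continuous functions. One may ask whether the two assumptions are needed, and what happens for other tails.

Several related results are known, and as far as we know the limit theorems among them give only sufficient conditions. Heinrich and Molchanov \cite{HM} obtained high intensity limits of union shot noises from the regular variation of the response function. Baccelli and Biswas \cite{BaBi} treated shapes with a pole at the origin, for which the limit is a white noise. Cox processes of storms are considered in \cite{DSS}, L\'evy-driven fields in \cite{RS}, and limits of Poisson--Laguerre tessellations in \cite{GW}. Condition $({\bf C}_\xi)$ is the analogue of the extra moment in Breiman's lemma on products of random variables, which has been weakened by Denisov and Zwart \cite{DZ} and recently in \cite{Gao}. In the converse direction, Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS} showed that regular variation passes from a marginal of a linear filter back to its input exactly when a Mellin transform has no zero; see \cite{DMRS} for vectors.

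Our main result, Theorem \ref{theo:main}, is a Fisher--Tippett--Gnedenko theorem for extremal shot noises whose shape is a continuous nonincreasing function of a norm. We assume only that the field is finite. We determine when $(M_\lambda(c_\lambda\cdot)-b_\lambda)/a_\lambda$ has a nonconstant continuous limit for some choice of constants, and we identify the limit. Heavy tails lead to the storm process. Light tails lead to fields that retain a single exponent from the shape. An independent, spatially constant component, created by remote points, can also appear.

For shapes without symmetry we treat heavy tails. We characterize \eqref{eq:storm} exactly (Theorem \ref{theo:exact}). Under $({\bf C}_\xi)$, any convergence to a field with $\xi$-Fr\'echet margins forces $\bar G\in RV_{-\xi}$, with no condition on a Mellin transform (Theorem \ref{theo:converse}). For unrestricted shapes no list of limits like that of Theorem \ref{theo:main} is possible, because every continuous stationary Fr\'echet max-stable field occurs (Theorem \ref{theo:univ}). We do not classify the light-tailed limits for shapes without symmetry.

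The paper is organized as follows. Section \ref{sec:2} collects preliminary facts. Section \ref{sec:3} concerns heavy tails and general shapes, and Section \ref{sec:4} concerns general tails and radial shapes. A construction used in Section \ref{sec:4} is given in the Appendix.

\section{Preliminaries}\label{sec:2}
Throughout, $h:\bbR^d\to[0,\infty)$ is continuous and not identically zero. The measure $G$ is nonzero, with $\bar G(t)<\infty$ for $t>0$, and we set $\bar G(\infty)=0$. The space $\bbC$ of continuous real functions on $\bbR^d$ carries the topology of locally uniform convergence, and $\bbC^+$ is its nonnegative cone. We write $B_r$ for the closed ball of radius $r$ centered at $0$, and $|K|$ for the volume of $K$.

We use the standard theory of regular variation and of univariate extremes \cite{BGT,Res}. In particular, Potter's bound states that if $f\in RV_{-\xi}$ and $\delta>0$, then
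\begin{equation}\label{eq:potter}
f(t/v)\leq 2v^{\xi-\delta}f(t)\quad\mbox{for all } v\in(0,1]\mbox{ and all large }t.
\end{equation}

\subsection{Suprema over compact sets}
For a compact set $K$, let $h_K(x)=\sup_{z\in K}h(x+z)$. As in \cite{Do}, the void probabilities of $\Phi_\lambda$ give
\begin{equation}\label{eq:cap}
\bbP\Big(\sup_K M_\lambda\leq t\Big)=e^{-\lambda T_K(t)},\qquad T_K(t)=\int\bar G(t/h_K(x))\,dx,\quad t>0.
\end{equation}
We put $T=T_{\{0\}}$ and $T^+=T_{B_1}$. If $B_r$ is covered by $N$ unit balls with centers in $B_r$, then
\begin{equation}\label{eq:cover}
\int_{|x|>r+R}\bar G(t/h_{B_r}(x))\,dx\leq N\int_{|x|>R}\bar G(t/h^+(x))\,dx,\quad R\geq 0,
\end{equation}
and likewise $T_{B_r}\leq NT^+$. We call $(h,G)$ \emph{admissible} if each $M_\lambda$ has almost surely finite and continuous paths. Without this, convergence in $\bbC$ has no meaning.

\begin{lemme}\label{lem:adm}
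If $T^+(t)<\infty$ for all $t>0$, then $(h,G)$ is admissible. If $\bar G\in RV_{-\xi}$ and $T^+(t_0)<\infty$ for one $t_0$, in particular if $(h,G)$ is admissible, then $h$ vanishes at infinity and $T^+(t)<\infty$ for all $t>0$.
\end{lemme}
{\it Proof:} If $T^+(t)<\infty$, finitely many of the functions $mh(\cdot-x)$ exceed $t$ on a given ball, so $M_\lambda\vee t$ is continuous. Letting $t\to0$ proves the first claim. In the second, $\bar G$ is positive, so each set $\{h^+>\eps\}$ has finite volume and $h$ vanishes at infinity. Finally, $\bar G(ts)/\bar G(t_0s)$ is bounded for $s\geq1/\max h$.\CQFD

\subsection{A convergence criterion}
Let $\|f\|_n=\sup_{B_n}|f|$. An \emph{exponent measure} is a measure $\mu$ on $\bbC^+$ that is finite on each set $\{\|f\|_n>\eps\}$. The supremum of a Poisson process with intensity $\mu$ is then a continuous field $Z_\mu$. For $\ESN(h,G)$, the relevant measure is given by
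$$\mu_{h,G}(F)=\iint F(mh(\cdot-x))\,dx\,G(dm).$$
Let $\cF_n$ be the set of functions $F:\bbC^+\to[0,1]$ that are $n$-Lipschitz for $\|\cdot\|_n$ and vanish on $\{\|f\|_n\leq1/n\}$. These sets increase with $n$. The next lemma is a form of the usual point process argument.

\begin{lemme}\label{lem:cv}
If $\mu_\lambda,\mu$ are exponent measures and $\mu_\lambda(F)\to\mu(F)$ for all $F\in\bigcup_n\cF_n$, then $Z_{\mu_\lambda}\Rightarrow Z_\mu$ in $\bbC$.
\end{lemme}
{\it Proof:} Fix $n$ and $\eps$, and let $\chi(f)=1\wedge(2\|f\|_n/\eps-1)_+$. If $\varphi$ is $[0,1]$-valued and Lipschitz for $\|\cdot\|_n$, then $\chi\varphi\in\cF_k$ for large $k$. Hence the finite measures $\chi\mu_\lambda$ converge weakly to $\chi\mu$ on $C(B_n)$. A Poisson process with finite intensity consists of a Poisson number of i.i.d.\ points, so $Z_{\chi\mu_\lambda}\Rightarrow Z_{\chi\mu}$ in $C(B_n)$. Thinning with retention probability $\chi$ changes the supremum by at most $\eps$ on $B_n$. Let $\eps\to0$.\CQFD

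\section{Heavy tails and general shape functions}\label{sec:3}
In this section $\xi>0$, and $a_\lambda$ is as in \eqref{eq:storm}. Recall that $\bar G\in RV_{-\xi}$ implies $\lambda\bar G(a_\lambda u)\to u^{-\xi}$ for all $u>0$.

\subsection{An exact condition for convergence}
The following condition says that remote points are negligible:
$$
({\bf U})\qquad\lim_{R\to\infty}\limsup_{t\to\infty}\frac1{\bar G(t)}\int_{|x|>R}\bar G(t/h^+(x))\,dx=0.
$$

\begin{theo}\label{theo:exact}
Let $(h,G)$ be admissible, with $G$ of unbounded support. The following are equivalent:
\begin{enumerate}
\item[(i)] the convergence \eqref{eq:storm} holds in $\bbC$;
\item[(ii)] $\bar G\in RV_{-\xi}$ and $({\bf U})$ holds;
\item[(iii)] $\bar G\in RV_{-\xi}$ and $T^+(t)/\bar G(t)\to\int (h^+)^\xi<\infty$ as $t\to\infty$.
\end{enumerate}
\end{theo}
{\it Proof of Theorem \ref{theo:exact}:} If $\bar G\in RV_{-\xi}$, bounded convergence gives
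$$\bar G(t)^{-1}\int_{B_R}\bar G(t/h^+(x))\,dx\to\int_{B_R}(h^+)^\xi$$
for each $R$. Hence (ii) and (iii) are equivalent.

Assume (i). The limit is bounded on $B_1$, so \eqref{eq:cap} shows that $\theta=\int(h^+)^\xi$ is finite and that $\lambda T^+(a_\lambda u)\to\theta u^{-\xi}$. For $\lambda=1/\bar G(t)$ we have $a_\lambda\leq t$, and for $\lambda=(1+\eps)/\bar G(t)$ we have $a_\lambda\geq t$. By monotonicity, $T^+(tu)/\bar G(t)\to\theta u^{-\xi}$ for every $u>0$. This gives (iii).

Assume (ii). The field $a_\lambda^{-1}M_\lambda$ has exponent measure $\mu_{h,G_\lambda}$, where $\bar G_\lambda(u)=\lambda\bar G(a_\lambda u)$. Let $F\in\cF_n$. The map $m\mapsto F(mh(\cdot-x))$ is continuous, bounded by $1$, and zero for $m\leq1/(n\max h)$. Its $G_\lambda$-integral therefore converges to its $G_\xi$-integral, boundedly in $x$. This handles the region $|x|\leq n+R$. By \eqref{eq:cover}, the other values of $x$ contribute at most
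$$N\lambda\int_{|x|>R}\bar G\big(a_\lambda/(nh^+(x))\big)\,dx .$$
Since $\lambda\bar G(a_\lambda/n)\to n^\xi$, condition $({\bf U})$ shows that the upper limit in $\lambda$ of this bound tends to $0$ as $R\to\infty$. By (iii), $\mu_{h,G_\xi}$ is an exponent measure. Thus $\mu_{h,G_\lambda}(F)\to\mu_{h,G_\xi}(F)$, and Lemma \ref{lem:cv} gives (i).\CQFD

\subsection{Optimal integrability conditions}
Condition $({\bf U})$ involves both $h$ and $G$. We now find the best conditions that bear on only one of them.

\begin{prop}\label{prop:opt}
\begin{enumerate}
\item Let $\int(h^+)^\xi<\infty$. If $({\bf C}_\xi)$ holds, then $({\bf U})$ holds whenever $\bar G\in RV_{-\xi}$. If $({\bf C}_\xi)$ fails, there is a probability $G$ with $\bar G\in RV_{-\xi}$ such that $(h,G)$ is admissible and $({\bf U})$ fails.
\item Let $\bar G\in RV_{-\xi}$, and let $\varphi:[0,1]\to[0,\infty)$ be nondecreasing and vanish exactly at $0$. Then $({\bf U})$ holds for all $h\leq1$ with $\int\varphi(h^+)<\infty$ if and only if, for some $C$,
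\begin{equation}\label{eq:dom}
\bar G(t/v)\leq C\varphi(v)\bar G(t),\quad t\geq1,\ 0<v\leq1.
\end{equation}
\end{enumerate}
\end{prop}
The choices $\varphi(v)=\bar G(1/v)$ and $\varphi(v)=v^\xi$ give the following.

\begin{corol}\label{cor:opt}
Let $\bar G\in RV_{-\xi}$.
\begin{enumerate}
\item The convergence \eqref{eq:storm} holds for all $h$ such that $(h,G)$ is admissible if and only if $\bar G(st)\leq C\bar G(s)\bar G(t)$ for some $C$ and all $s,t\geq1$.
\item It holds for all $h$ with $\int(h^+)^\xi<\infty$ if and only if $\bar G(st)\leq Cs^{-\xi}\bar G(t)$ for some $C$ and all $s,t\geq1$.
\end{enumerate}
\end{corol}

\begin{example}
Let $\bar G(t)\sim t^{-\xi}(\log t)^\beta$ and $h\leq 1$. The first point applies if $\beta\geq0$, and the second if $\beta\leq0$. With Lemma \ref{lem:adm} and Theorem \ref{theo:exact}, we find that \eqref{eq:storm} holds if and only if
$$\int h^+(x)^\xi\,(1+|\log h^+(x)|)^{\max(\beta,0)}\,dx<\infty.$$
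Tails comparable to a pure power are discussed without proof in \cite{Do}. Conditions similar to that of the second point appear in \cite{DZ}.
\end{example}
{\it Proof of Proposition \ref{prop:opt}:} In the first point $h$ is bounded, and we may take $h\leq1$. Then $({\bf C}_\xi)$ implies $({\bf U})$ by \eqref{eq:potter}. Suppose that $({\bf C}_\xi)$ fails. The image $\varrho$ of the measure $h^+(x)^\xi dx$ under $-\log h^+$ is finite and has no exponential moment. So there are $0<u_n<v_n$ with $e^{u_n/n}\varrho([u_n,v_n])\geq n$. Choose $s_n\geq u_n$ with $s_{n+1}-u_{n+1}>s_n+v_n$, and set
$$\phi(s)=\sum_{n>1/\xi}\frac{(u_n-|s-s_n|)_+}{n},\qquad \bar G(t)=t^{-\xi}e^{-\phi(\log t)},\quad t\geq1.$$
We have $|\phi'|<\xi$ and $\phi'\to0$, so $\bar G$ is the tail of a probability and belongs to $RV_{-\xi}$. The pair is admissible because $\bar G(t)\leq t^{-\xi}$. However,
$$\frac{T^+(e^{s_n})}{\bar G(e^{s_n})}=\int e^{\phi(s_n)-\phi(s_n+u)}\varrho(du)\geq e^{u_n/n}\varrho([u_n,v_n])\geq n.$$

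In the second point, \eqref{eq:dom} clearly implies $({\bf U})$. If \eqref{eq:dom} fails, choose $t_n\geq1$ and $v_n\leq1$ with $\bar G(t_n/v_n)\geq4^n\varphi(v_n)\bar G(t_n)$. Then $\varphi(v_n)\leq4^{-n}$, so the number $r_n$ defined by $r_n^d=2^{-n}/\varphi(v_n)$ is at least $1$. Let $h$ be a sum of continuous bumps whose supports are more than $2$ apart. The $n$-th bump has maximum $v_n$, equals $v_n$ on a ball of radius $r_n$, and vanishes outside the concentric ball of radius $r_n+1$. Then
$$\int\varphi(h^+)\leq\sum_n|B_{r_n+2}|\varphi(v_n)<\infty,\qquad T^+(t_n)\geq|B_1|2^n\bar G(t_n).$$
Under $({\bf U})$, the ratio $T^+/\bar G$ would be bounded near infinity, hence on $[1,\infty)$ by Lemma \ref{lem:adm}. So $({\bf U})$ fails.\CQFD

\subsection{Necessity of regular variation}
In Theorem \ref{theo:exact}, the normalization and the limit are prescribed. Under $({\bf C}_\xi)$ neither needs to be.

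\begin{theo}\label{theo:converse}
Let $(h,G)$ be admissible and let $h$ satisfy $({\bf C}_\xi)$. Suppose that, for some $\tilde a_\lambda>0$, we have $\tilde a_\lambda^{-1}M_\lambda\Rightarrow Z$ in $\bbC$, with $\bbP(Z(0)\leq u)=\exp(-u^{-\xi})$ for $u>0$. Then $\bar G\in RV_{-\xi}$, and a constant multiple of $Z$ has law $\ESN(h,G_\xi)$.
\end{theo}

\begin{remark}
Convergence of the margins would not suffice, because of the cancellation phenomenon of \cite{JMRS}. Let $w\in\bbC^+$ be nonzero with compact support, and let $h(x)=w(x)+\frac12w(2^{-\xi/d}(x-x_0))$, where the two terms have disjoint supports. Then $\int h^{\xi+i\theta}=0$ for $\theta=\pi/\log2$. For small $\eps>0$, the tail $\bar G(t)=t^{-\xi}(1+\eps\cos(\theta\log t))$ is not regularly varying, yet $T(t)=t^{-\xi}\int h^\xi$. The margins of $\lambda^{-1/\xi}M_\lambda$ are then exactly Fr\'echet, while the fields do not converge.
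\end{remark}
{\it Proof of Theorem \ref{theo:converse}:} The idea is to recover $\bar G$ from suprema over large balls. Since $h$ vanishes at infinity, we may assume $\max h=h(0)=1$. By \eqref{eq:cap}, $\lambda T(\tilde a_\lambda u)\to u^{-\xi}$, so $T\in RV_{-\xi}$ by Gnedenko's theorem.

Fix $r\geq1$, and let $u$ be a continuity point of the law of $\sup_{B_r}Z$ with $\bbP(\sup_{B_r}Z\leq u)>0$. For $\lambda=u^{-\xi}/T(t)$ we have $t/\tilde a_\lambda\to u$ as $t\to\infty$, and therefore $\lambda T_{B_r}(t)\to-\log\bbP(\sup_{B_r}Z\leq u)$. Thus $T_{B_r}(t)/T(t)$ has a finite limit $\theta_r$.

Since $h_{B_r}=1$ on $B_r$, we have $T_{B_r}\geq|B_r|\bar G$. In particular $\bar G=O(T)$. Applying \eqref{eq:potter} to $T$ and using $({\bf C}_\xi)$, we get for large $t$
$$\int_{|x|>R}\bar G(t/h^+(x))\,dx\leq\eps_RT(t),\quad\mbox{where }\eps_R\to0\mbox{ as }R\to\infty.$$
By \eqref{eq:cover}, there is a constant $C$ depending only on $d$ such that
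$$|B_r|\bar G(t)\leq T_{B_r}(t)\leq|B_{r+R}|\bar G(t)+Cr^d\eps_RT(t).$$
Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $\bar G/T$. Then
$$|B_r|\ell_+\leq\theta_r\leq|B_{r+R}|\ell_-+Cr^d\eps_R.$$
Divide by $|B_r|$, and let $r\to\infty$ and then $R\to\infty$. This gives $\ell_+=\ell_-$. The common value is positive, because $T(t)\leq|B_R|\bar G(t)+\eps_RT(t)$. Hence $\bar G\in RV_{-\xi}$. Now \eqref{eq:storm} holds, and $\tilde a_\lambda/a_\lambda$ has a positive finite limit by convergence of types.\CQFD

\subsection{Other max-stable limits}
Without $({\bf C}_\xi)$ the situation is very different, even for a fixed tail such as $\bar G(t)\sim t^{-\xi}/\log t$.

\begin{theo}\label{theo:univ}
Let $\bar G\in RV_{-\xi}$ with $\liminf_{t\to\infty}t^\xi\bar G(t)=0$. Let $Z$ be any continuous stationary max-stable field with margins $\exp(-u^{-\xi})$. Then there are a shape function $h$, with $(h,G)$ admissible, and constants $\tilde a_\lambda>0$ such that $\tilde a_\lambda^{-1}M_\lambda\Rightarrow Z$ in $\bbC$.
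\end{theo}
The first step of the proof approximates $Z$ by moving maxima. This is a classical idea; see \cite{Ja} for discrete time. The second step places all the approximations in one shape function, as in Doeblin's construction of universal laws.

\medskip\noindent
{\it Proof of Theorem \ref{theo:univ}:} By \cite{GHV}, $Z$ has the law of $Z_\mu$ for a unique exponent measure $\mu$ on $\bbC^+\setminus\{0\}$. This measure is translation invariant and satisfies $\mu(sA)=s^{-\xi}\mu(A)$.

We first show that for each $n$ there is a finite family $\cW_n$ of compactly supported functions in $\bbC^+$ with
\begin{equation}\label{eq:approx}
\sup_{F\in\cF_n}\Big|\sum_{w\in\cW_n}\mu_{w,G_\xi}(F)-\mu(F)\Big|\leq\frac1n.
\end{equation}
Take a continuous $\chi$ with $1_{B_N}\leq\chi\leq1_{B_{N+1}}$, and set
$$\mu'(F)=|B_N|^{-1}\int dx\int F((\chi f)(\cdot-x))\,\mu(df).$$
For $F\in\cF_n$, the inner integral equals $\mu(F)$ if $|x|\leq N-n$, and vanishes if $|x|>N+n+1$. It never exceeds $\mu(\|f\|_n>1/n)$. So we can fix $N$ such that $|\mu'(F)-\mu(F)|\leq1/(2n)$ on $\cF_n$. Polar decomposition of the image of $\mu$ under $f\mapsto\chi f$ gives
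$$\mu'(F)=\int\mu_{w,G_\xi}(F)\,\sigma(dw),$$
where $\sigma$ is a finite measure on the functions of supremum $1$ supported in $B_{N+1}$. On this separable set the maps $w\mapsto\mu_{w,G_\xi}(F)$, $F\in\cF_n$, are uniformly bounded and equicontinuous, since
$$|\mu_{w,G_\xi}(F)-\mu_{w',G_\xi}(F)|\leq|B_{N+n+1}|\int_{1/n}^\infty\big(1\wedge nm\|w-w'\|_\infty\big)\,G_\xi(dm).$$
We can therefore replace $\sigma$ by a finitely supported measure, with an error at most $1/(2n)$. As $p\,\mu_{w,G_\xi}=\mu_{p^{1/\xi}w,G_\xi}$, this proves \eqref{eq:approx}.

Let $G^{(s)}$ be the measure with tail $\bar G(s\,\cdot)/\bar G(s)$. It converges weakly to $G_\xi$ on each $(\eps,\infty)$ as $s\to\infty$, and weak convergence is uniform over bounded equi-Lipschitz families. Hence there is $s_n\geq1$ such that \eqref{eq:approx} holds, with $2/n$ in place of $1/n$, when $G_\xi$ is replaced by any $G^{(s)}$ with $s\geq s_n$. Increasing $s_n$, we may assume that $s_n^\xi\bar G(s_n)\leq2^{-n}$ and that $w\leq s_n$ for $w\in\cW_n$. Put $N_n=\lceil s_n^\xi\rceil$.

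Generation $n$ consists of $N_n$ translates of each $w/s_n$, $w\in\cW_n$. We place them so that each support is at distance more than $2n$ from all other supports, of all generations. Let $h$ be the sum of all these functions, and $h_k$ the sum over the generations $n<k$. Set
$$p_n(t)=N_n\bar G(ts_n),\qquad P(t)=\sum_np_n(t).$$
For $t\geq1$ we have $p_n(t)\leq2^{1-n}$, so $P(t)<\infty$. Also $P\in RV_{-\xi}$, because $p_n(ut)/p_n(t)\to u^{-\xi}$ uniformly in $n$. Since $p_n(t)/\bar G(t)\to N_ns_n^{-\xi}\geq1$ for each $n$, both $\bar G$ and each $p_n$ are $o(P)$.

Let $F\in\cF_k$, $F_t=F(\cdot/t)$ and $t\geq1$. A ball of radius $k$ that meets a support of generation $n\geq k$ meets no other support. Hence
$$\mu_{h,G}(F_t)=\mu_{h_k,G}(F_t)+\sum_{n\geq k}p_n(t)\sum_{w\in\cW_n}\mu_{w,G^{(ts_n)}}(F).$$
The right side is finite. Taking $t=1$ and $F=1\wedge(2\|f\|_1-1)_+$ shows that $T^+(1)<\infty$, so $(h,G)$ is admissible. The first term is $O(\bar G(t))$, because $h_k$ has compact support. The $n$-th inner sum is within $2/n$ of $\mu(F)$. Therefore $\mu_{h,G}(F_t)/P(t)\to\mu(F)$. Choose $\tilde a_\lambda$ with $\lambda P(\tilde a_\lambda)\to1$ and apply Lemma \ref{lem:cv}.\CQFD

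\section{General tails and radial shape functions}\label{sec:4}
Let $\|\cdot\|$ be any norm on $\bbR^d$, scaled so that its unit ball has volume $1$. From now on $B_r$ refers to this norm, so that $|B_r|=r^d$. We take
$$h(x)=H(\|x\|),\quad\mbox{with $H$ continuous and nonincreasing, and }H(0)=1.$$
Our only assumption is that $M_\lambda(0)$ is finite, that is, $T(t)<\infty$ for some $t$. We shall see that $(h,G)$ is then admissible.

\subsection{The scaling limits and their domains of attraction}
We say that $(h,G)$ has the \emph{scaling limit} $Z$ if there are $a_\lambda,c_\lambda>0$ and $b_\lambda\in\bbR$ such that
\begin{equation}\label{eq:Z}
Z_\lambda=\frac{M_\lambda(c_\lambda\,\cdot)-b_\lambda}{a_\lambda}\Longrightarrow Z\quad\mbox{in }\bbC,
\end{equation}
and the paths of $Z$ are not almost surely constant. In this section $a_\lambda$ is no longer prescribed. Constant limits are excluded because they carry no spatial information: they arise whenever the margins converge and $c_\lambda\to0$ fast enough.

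Let $t^*=\sup\{t;\ \bar G(t)>0\}$, $\psi=1/H-1$ and $\psi^\leftarrow(v)=\inf\{r;\ \psi(r)\geq v\}$. We write $({\bf P}_\kappa)$ for the condition that $1-H$, or equivalently $\psi$, is regularly varying at $0$ with index $\kappa\in(0,\infty)$. Consider the following three cases, where limits are taken as $t\uparrow t^*$.
\begin{enumerate}
\item[({\bf F})] $t^*=\infty$, $\bar G\in RV_{-\xi}$ for some $\xi>0$, and $T(t)/\bar G(t)\to\ell<\infty$. Here we put $a(t)=t$ and $c(t)=1$.
\item[({\bf G})] $({\bf P}_\kappa)$ holds for some $\kappa$; there is a positive function $a$ such that $\bar G(t+ua(t))/\bar G(t)\to e^{-u}$ for all $u\in\bbR$; and, with $c(t)=\psi^\leftarrow(a(t)/t)$,
$$T(t)/(c(t)^d\bar G(t))\to\ell<\infty.$$
\item[({\bf W})] $({\bf P}_\kappa)$ holds for some $\kappa$, $t^*<\infty$, and $s\mapsto\bar G(t^*-s)$ is regularly varying at $0$ with index $\alpha\geq0$. Here we put $a(t)=t^*-t$ and $c(t)=\psi^\leftarrow(a(t)/t)$.
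\end{enumerate}
To each case we attach an interval $I$, a measure $\nu$ with tail $\bar\nu$, a field $X$ and a constant $\ell_0$. The points $(x_i,m_i)$ below form a Poisson process with intensity $dx\,\nu(dm)$.
$$
\begin{array}{c|c|c|c|c}
&I&\bar\nu(u),\ u\in I&X(y)&\ell_0\\ \hline
({\bf F})&(0,\infty)&u^{-\xi}&\sup_im_ih(y-x_i)&\int h^\xi\\
({\bf G})&\bbR&e^{-u}&\sup_i(m_i-\|y-x_i\|^\kappa)&\Gamma(1+d/\kappa)\\
({\bf W})&(-\infty,0)&|u|^\alpha&\sup_i(m_i-\|y-x_i\|^\kappa)&
\end{array}
$$
In case ({\bf W}), $\bar\nu=0$ on $[0,\infty)$, so that $\nu=\delta_0$ when $\alpha=0$. In cases ({\bf F}) and ({\bf G}), it will turn out that $\ell\geq\ell_0$. We then let $Y$ be a random variable independent of $X$ with
$$\bbP(Y\leq u)=\exp(-(\ell-\ell_0)\bar\nu(u)),\quad u\in I.$$
If $\ell=\ell_0$, and always in case ({\bf W}), we set $Y=\inf I$, so that $X\vee Y=X$.

\begin{theo}\label{theo:main}
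The pair $(h,G)$ has a scaling limit if and only if one of $({\bf F})$, $({\bf G})$, $({\bf W})$ holds. The limit is then $X\vee Y$, up to an increasing affine change of the values and a dilation of space. To obtain exactly $X\vee Y$, choose $t_\lambda\to t^*$ with $\lambda c(t_\lambda)^d\bar G(t_\lambda)\to1$, and take $a_\lambda=a(t_\lambda)$, $c_\lambda=c(t_\lambda)$, and $b_\lambda=0$, $t_\lambda$, $t^*$ in the three cases respectively.
\end{theo}
For the usual shapes, the conditions on $T$ are automatic.

\begin{corol}\label{cor:main}
Suppose that $\int h^p<\infty$ for some $p>0$. Then the condition on $T$ in $({\bf G})$ follows from the other two, with $\ell=\ell_0$. The condition on $T$ in $({\bf F})$ holds with $\ell=\ell_0$ if $\xi>p$.

In particular, let $h$ satisfy $({\bf P}_\kappa)$ and $\int h^p<\infty$ for all $p>0$. Then a scaling limit exists if and only if $\bar G$ is a tail in one of the three classical max-domains of attraction, or is slowly varying at a finite endpoint.
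\end{corol}

\begin{example}
For a Gaussian shape, the second part of Corollary \ref{cor:main} applies with $\kappa=2$. In case $({\bf G})$, $e^X$ is Smith's Gaussian storm process. For the Euclidean norm, the fields $X$ of cases $({\bf G})$ and $({\bf W})$ with $\kappa=2$ generate the Gaussian, $\beta$- and classical Poisson--Voronoi tessellations \cite{GKT}.

For $H(r)=(1+Ar)^{-\beta}$ we have $\kappa=1$. A scaling limit exists exactly when $\bar G\in RV_{-\xi}$ with $\xi>d/\beta$, or $\bar G$ is in the Gumbel domain, or $\bar G$ is as in $({\bf W})$. For $H(r)=\min(1,(r/r_0)^{-\beta})$, condition $({\bf P}_\kappa)$ fails, and only the first possibility remains.
\end{example}
The variable $Y$ cannot be removed from Theorem \ref{theo:main}.

\begin{prop}\label{prop:Y}
In each of the cases $({\bf F})$ and $({\bf G})$, there are pairs $(h,G)$ with $\ell>\ell_0$.
\end{prop}

The proofs use the excursion sets of $Z_\lambda$. For $a_\lambda u+b_\lambda>0$ and $r\geq0$, define
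$$W_\lambda(u,r)=\lambda c_\lambda^d\,\bar G\big((a_\lambda u+b_\lambda)/H(c_\lambda r)\big).$$
Each Poisson point contributes one function to the supremum $Z_\lambda$, and the set where this function exceeds $u$ is empty or an open ball. The centers and radii of these balls form a Poisson process with intensity $dx\,\pi_{\lambda,u}(d\rho)$, where $\pi_{\lambda,u}((r,\infty])=W_\lambda(u,r)$. Thus $\{Z_\lambda>u\}$ is a Boolean model. A ball with center $x$ and radius $\rho$ meets $B_r$ if and only if $\|x\|<r+\rho$. It meets the sphere $\partial B_r$ if and only if $r-\rho<\|x\|<r+\rho$. Hence
\begin{align}
-\log\bbP\Big(\sup_{B_r}Z_\lambda\leq u\Big)&=\int(r+\rho)^d\,\pi_{\lambda,u}(d\rho),\label{eq:ball}\\
-\log\bbP\Big(\sup_{\partial B_r}Z_\lambda\leq u\Big)&=\int\big[(r+\rho)^d-(r-\rho)_+^d\big]\,\pi_{\lambda,u}(d\rho).\label{eq:sphere}
\end{align}
For $r=0$, \eqref{eq:ball} reads $\lambda T(a_\lambda u+b_\lambda)=\int_0^\infty W_\lambda(u,r)\,d(r^d)$.

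This also proves admissibility. Take $a_\lambda=c_\lambda=1$ and $b_\lambda=0$, and let $t_0=\inf\{t>0;\ T(t)<\infty\}$. For $t>t_0$, \eqref{eq:ball} is finite, so $M_\lambda\vee t$ is continuous. For $0<t<t_0$, we have $\int(\rho-r)_+^d\pi_{\lambda,t}(d\rho)=\infty$, so almost surely some ball covers $B_r$. Hence $M_\lambda=M_\lambda\vee t_0$ is continuous.

When $b_\lambda>0$, we put $\sigma_\lambda=a_\lambda/b_\lambda$ and $q_\lambda(r)=\psi(c_\lambda r)/\sigma_\lambda$. Then
\begin{equation}\label{eq:shift}
W_\lambda(u,r)=W_\lambda\big(u+(1+\sigma_\lambda u)q_\lambda(r),0\big).
\end{equation}

\subsection{Sufficiency of the conditions}
{\it Proof of Theorem \ref{theo:main}, direct part:} We recall some facts about case ({\bf G}) from \cite[Chapter 1]{Res}. We have $a(t)/t\to0$ and $a(t+ua(t))\sim a(t)$. Moreover $a$, which is unique up to asymptotic equivalence, can be chosen so that
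\begin{equation}\label{eq:vm}
\bar G(t)\sim C\exp\Big(-\int^t\frac{ds}{a(s)}\Big),\qquad a'(t)\to0.
\end{equation}
By this and Karamata's representation, $c^d\bar G$ is in all cases equivalent to a continuous function tending to $0$. So $t_\lambda$ exists.

With the constants of the theorem, $W_\lambda(u,0)\to\bar\nu(u)$ on $I$. In cases ({\bf G}) and ({\bf W}), $\sigma_\lambda\to0$ and $q_\lambda(r)\to r^\kappa$ locally uniformly. Thus, for $u\in I$ and almost all $r$, $W_\lambda(u,r)$ converges to
$$W(u,r)=(H(r)/u)^\xi\ \mbox{ in case ({\bf F})},\qquad W(u,r)=\bar\nu(u+r^\kappa)\ \mbox{ otherwise}.$$
In cases ({\bf F}) and ({\bf G}), the assumption on $T$ gives $\int_0^\infty W_\lambda(u,r)\,d(r^d)\to\ell\bar\nu(u)$, while $\int_0^\infty W(u,r)\,d(r^d)=\ell_0\bar\nu(u)$. So $\ell\geq\ell_0$ by Fatou's lemma. In case ({\bf W}), $W_\lambda(u,r)=0$ for $r^\kappa\geq|u|+1$ and large $\lambda$. In all cases, bounded convergence on $[0,R]$ yields
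\begin{equation}\label{eq:far}
\int_R^\infty W_\lambda(u,r)\,d(r^d)\to-\log\bbP(Y\leq u)+\int_R^\infty W(u,r)\,d(r^d),
\end{equation}
and the last integral is finite.

Fix $A>0$, $u_0\in I$ and $R>A$. We study $Z_\lambda\vee u_0$ on $B_A$. Describe a Poisson point by its rescaled position $x$ and its normalized height $s=(m-b_\lambda)/a_\lambda$. Only points with $s>u_0$ matter.

The points with $\|x\|\leq R$ and $s>u_0$ form a finite Poisson process, whose intensity converges weakly to $dx\,\nu(ds)$ on this region. The function attached to $(x,s)$ is $sh(y-x)$ in case ({\bf F}). In the other cases it is
$$\frac{s-q_\lambda(\|y-x\|)}{1+\sigma_\lambda q_\lambda(\|y-x\|)},$$
which converges to $s-\|y-x\|^\kappa$ locally uniformly in $(x,s,y)$. So the maximum $X_{\lambda,R}$ of $u_0$ and of these functions converges weakly in $C(B_A)$ to the corresponding maximum for $X$. The latter equals $X\vee u_0$ on $B_A$ for large $R$, because the number of functions of $X$ exceeding $u_0$ on $B_A$ has finite mean $\int_0^\infty W(u_0,(r-A)_+)\,d(r^d)$.

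Now consider the points with $\|x\|>R$. Since $H$ is monotone, their supremum lies on $B_A$ between two random variables $Y^-_{\lambda,R}\leq Y^+_{\lambda,R}$, obtained by replacing $\|y-x\|$ by $\|x\|+A$ and by $\|x\|-A$. These are independent of $X_{\lambda,R}$, and
$$-\log\bbP(Y^\pm_{\lambda,R}\leq u)=\int_{R\mp A}^\infty W_\lambda(u,r)\Big(\frac{r\pm A}{r}\Big)^{d-1}d(r^d).$$
By \eqref{eq:far}, both quantities approach $-\log\bbP(Y\leq u)$ when $\lambda\to\infty$ and then $R\to\infty$. Let $R=R_\lambda\to\infty$ slowly enough. Then $X_{\lambda,R}\Rightarrow X\vee u_0$, and both variables $Y^\pm_{\lambda,R}\vee u_0$ converge in law to $Y\vee u_0$. As they are ordered, their difference tends to $0$ in probability. Hence
$$Z_\lambda\vee u_0\Longrightarrow X\vee Y\vee u_0\quad\mbox{in }C(B_A).$$

It remains to let $u_0\to\inf I$. In case ({\bf F}), the truncation changes the fields by at most $u_0$. In the other cases, a single ball covering $B_A$ prevents any change, so
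$$\limsup_{\lambda\to\infty}\bbP\Big(\inf_{B_A}Z_\lambda\leq u_0\Big)\leq\exp\Big(-\int_0^\infty W(u_0,r+A)\,d(r^d)\Big).$$
The right side tends to $0$ as $u_0\to-\infty$, and it also bounds $\bbP(\inf_{B_A}X\leq u_0)$. This proves $Z_\lambda\Rightarrow X\vee Y$. The limit is not almost surely constant, since $\sup_{B_1}X\vee Y$ and $X(0)\vee Y$ have different laws.\CQFD

\subsection{Necessity of the conditions}
The difference between \eqref{eq:ball} and \eqref{eq:sphere} determines $\pi_{\lambda,u}$. This lets us separate the roles of $G$ and $H$ without any integrability assumption.

\medskip\noindent
{\it Proof of Theorem \ref{theo:main}, converse part:} Assume that $Z$ is a scaling limit.

\medskip\noindent
{\it Step 1: the margins.} The field $Z$ is stationary, continuous and not constant, so $Z(0)$ is nondegenerate. The distribution function of $M_\lambda(0)$ is the $\lambda$-th power of that of $M_1(0)$, whose upper endpoint is $t^*$. We apply the Fisher--Tippett--Gnedenko theorem and convergence of types. After an affine change of $Z$, we may assume that $\lambda T(a_\lambda u+b_\lambda)\to V(u)$ on an interval $I$, in one of three situations, where $\gamma>0$:
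\begin{enumerate}
\item[(f)] $I=(0,\infty)$, $V(u)=u^{-\gamma}$, $b_\lambda=0$ and $t^*=\infty$;
\item[(g)] $I=\bbR$, $V(u)=e^{-u}$, $b_\lambda\to t^*$ and $\sigma_\lambda\to0$;
\item[(w)] $I=(-\infty,0)$, $V(u)=|u|^\gamma$, $b_\lambda=t^*<\infty$ and $\sigma_\lambda\to0$.
\end{enumerate}
For $s>0$, let $\tau_s$ be the affine bijection of $I$ defined by $V(\tau_su)=V(u)/s$. Convergence of types gives
\begin{equation}\label{eq:types}
(a_{s\lambda}u+b_{s\lambda}-b_\lambda)/a_\lambda\to\tau_su,
\end{equation}
locally uniformly in $s$. In particular, $\sigma_{n+1}/\sigma_n\to1$ in (g) and (w).

Let $u_*$ be the point with $V(u_*)=1$. As $t\uparrow t^*$, we have $\lambda(t):=1/T(t)\to\infty$, and the monotonicity of $T$ gives
\begin{equation}\label{eq:level}
(t-b_{\lambda(t)})/a_{\lambda(t)}\to u_*.
\end{equation}

\medskip\noindent
{\it Step 2: convergence of the radii.} Let $u\in I$. By continuity of $Z$, we have $\bbP(\sup_{B_r}Z<u)>0$ for small $r>0$. By \eqref{eq:ball} and the portmanteau theorem,
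\begin{equation}\label{eq:mom}
\limsup_{\lambda\to\infty}\int(1+\rho)^d\,\pi_{\lambda,u}(d\rho)<\infty.
\end{equation}
So, for large $\lambda$, the measures $\pi_{\lambda,u}$ are bounded and tight on $[0,\infty)$.

Let $D$ be the countable set of atoms of $\sup_{B_r}Z$ and $\sup_{\partial B_r}Z$, for rational $r$. For $u\in I\setminus D$, subtracting \eqref{eq:sphere} from \eqref{eq:ball} shows that $\int(r-\rho)_+^d\pi_{\lambda,u}(d\rho)$ converges for all rational $r>0$. These integrals determine a finite measure on $[0,\infty)$, as one sees by differentiating $d$ times in $r$. Hence $\pi_{\lambda,u}$ converges weakly to a finite measure $\pi_u$ on $[0,\infty)$. Therefore
$$W_\lambda(u,0)\to w(u):=\pi_u([0,\infty)),\qquad W_\lambda(u,r)\to\pi_u((r,\infty)),$$
the second convergence holding for all but countably many $r$.

The function $w$ is not identically zero. Otherwise \eqref{eq:mom} and H\"older's inequality would give $\int\rho^k\pi_{\lambda,u}(d\rho)\to0$ for $k<d$. By \eqref{eq:ball}, $\sup_{B_r}Z$ and $Z(0)$ would then have the same law, hence be almost surely equal, for all rational $r$. By stationarity, $Z$ would be constant.

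\medskip\noindent
{\it Step 3: the tail of $G$.} Replace $w$ by its right-continuous nonincreasing version on $I$, and add its discontinuities to $D$. By \eqref{eq:types},
$$W_{s\lambda}(u,0)=s\,(c_{s\lambda}/c_\lambda)^d\,W_\lambda(\tau_su+o(1),0).$$
Given $s$, take $u$ so close to $\inf I$ that $w(u)$ and $w(\tau_su)$ are positive, with $u,\tau_su\notin D$. It follows that $s(c_{s\lambda}/c_\lambda)^d$ has a limit $k(s)\in(0,\infty)$. Then $w(u)=k(s)w(\tau_su)$ outside a countable set, and everywhere by right continuity. The function $k$ is multiplicative and nondecreasing, so $k(s)=s^\eta$ with $\eta\geq0$. Consequently
$$W_\lambda(u,0)\to w(u)=C\,V(u)^\eta\quad\mbox{locally uniformly on }I,$$
with $C>0$. In (f) and (g) we have $\eta>0$, because \eqref{eq:ball} gives $w(u)\leq-\log\bbP(\sup_{B_1}Z\leq u)$ for $u\notin D$, and this tends to $0$ as $u\to\infty$.

By \eqref{eq:level}, for $u_*+z\in I$,
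$$\bar G(t+za_{\lambda(t)})/\bar G(t)\to V(u_*+z)^\eta.$$
In (f), $a_{\lambda(t)}\sim t$, so $\bar G\in RV_{-\gamma\eta}$. In (g), $\bar G$ is as in ({\bf G}), with $a(t)=a_{\lambda(t)}/\eta$. In (w), $a_{\lambda(t)}\sim t^*-t$, so $\bar G$ is as in ({\bf W}), with $\alpha=\gamma\eta$. In all three situations,
\begin{equation}\label{eq:ratio}
\frac{T(t)}{c_{\lambda(t)}^d\bar G(t)}=\frac1{W_{\lambda(t)}(u_*+o(1),0)}\to\frac1C.
\end{equation}

\medskip\noindent
{\it Step 4: a consequence of tightness.} Let $u<u'$ be in $I$, let $r\geq0$, and for $0<\delta\leq1$ put
$$\Delta_\lambda(\delta)=\big[W_\lambda(u',(r-\delta)_+)-W_\lambda(u,r+\delta)\big]_+.$$
We claim that
\begin{equation}\label{eq:nojump}
\lim_{\delta\to0}\limsup_{\lambda\to\infty}\Delta_\lambda(\delta)=0.
\end{equation}
Call a Poisson point steep if its rescaled position is in $B_1$, and its function exceeds $u'$ at distance $(r-\delta)_+$ but is at most $u$ at distance $r+\delta$. The mean number of steep points is at least $\Delta_\lambda(\delta)$. Consider the event that exactly one function exceeds $u$ somewhere on $B_{r+2}$, and that it comes from a steep point. Its probability is at least
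$$\Delta_\lambda(\delta)\,\bbP\Big(\sup_{B_{r+2}}Z_\lambda\leq u\Big),$$
and the second factor stays bounded below by \eqref{eq:ball} and \eqref{eq:mom}. On this event, $Z_\lambda$ varies by more than $u'-u$ between two points of $B_{r+2}$ at distance at most $2\delta$. So \eqref{eq:nojump} follows from the convergence in $\bbC$.

\medskip\noindent
{\it Step 5: situation (f).} Since $t^*=\infty$ and $T$ is eventually finite, $H(\infty)=0$. Suppose that $c_\lambda\to c\in[0,\infty]$ along a sequence. Along it, for $r>0$,
$$W_\lambda(u,r)=W_\lambda(u/H(c_\lambda r),0)\to C\,(H(cr)/u)^{\gamma\eta}.$$
The value $c=0$ is impossible, because $\pi_u((r,\infty))\to0$ as $r\to\infty$. The value $c=\infty$ contradicts \eqref{eq:nojump} with $r=0$. Finally, $\pi_u$ determines the function $H(c\,\cdot)$, and hence $c$. So $c_\lambda$ converges in $(0,\infty)$, and \eqref{eq:ratio} gives ({\bf F}).

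\medskip\noindent
{\it Step 6: situations (g) and (w).} Extend $w$ by $0$ on $[\sup I,\infty]$. The convergence $W_\lambda(\cdot,0)\to w$ persists there, since $\bar G(t^*)=0$. We use the following property of $w$. If $0\leq p<p'\leq\infty$, there is an open interval of points $u\in I$ such that $w$ is continuous at $u+p$ and at $u+p'$, and
\begin{equation}\label{eq:sep}
w(u+p)>w(u+p').
\end{equation}
Indeed, every $u$ works in (g), and every $u\in(-p',-p)$ works in (w).

For $r$ outside a countable set, $W_\lambda(u,r)$ converges for all $u$ in a countable dense subset of $I$. By \eqref{eq:shift} and \eqref{eq:sep}, $q_\lambda(r)$ cannot then have two limit points. So $q_\lambda(r)\to q(r)\in[0,\infty]$ for these $r$. The function $q$ is nondecreasing, and we set $q(0-)=q(0)=0$.

Suppose that $p=q(r-)<p'=q(r+)$ for some $r\geq0$. Take $u$ as in \eqref{eq:sep}, and $u'$ slightly larger than $u$. By \eqref{eq:shift}, for every $\delta$,
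$$\liminf_{\lambda\to\infty}\Delta_\lambda(\delta)\geq w(u'+p)-w(u+p')>0,$$
which contradicts \eqref{eq:nojump}. Hence $q$ extends to a continuous map from $[0,\infty)$ to $[0,\infty]$. It is unbounded, since otherwise $\pi_u((r,\infty))$ would not tend to $0$ for very negative $u$.

The generalized inverse $q^\leftarrow$ is therefore positive, finite and strictly increasing on $(0,\infty)$. At its continuity points,
$$\psi^\leftarrow(\sigma_\lambda z)/c_\lambda=q_\lambda^\leftarrow(z)\to q^\leftarrow(z).$$
Fix one such point $z_0$. Since $\sigma_n\to0$ and $\sigma_{n+1}/\sigma_n\to1$, we can choose $n(v)\to\infty$ with $v\sim\sigma_{n(v)}z_0$ as $v\to0$. It follows that
$$\psi^\leftarrow(vz)/\psi^\leftarrow(v)\to q^\leftarrow(z_0z)/q^\leftarrow(z_0)$$
for all but countably many $z$. By \cite[Theorem 1.4.1]{BGT}, $\psi^\leftarrow$ is regularly varying at $0$. Its index is positive because $q^\leftarrow$ is strictly increasing; call it $1/\kappa$. Thus $({\bf P}_\kappa)$ holds, and $c_\lambda/\psi^\leftarrow(\sigma_\lambda)$ converges in $(0,\infty)$.

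In (w), this proves ({\bf W}). In (g), $a(t)/t\sim\sigma_{\lambda(t)}/\eta$, so $c(t)/c_{\lambda(t)}$ converges in $(0,\infty)$. Then \eqref{eq:ratio} gives ({\bf G}).

\medskip\noindent
{\it Step 7: uniqueness.} Consider two scaling limits of $(h,G)$. After affine changes of the values, convergence of types lets us use the same $a_\lambda$ and $b_\lambda$ for both. By Step 3, $\lambda c_\lambda^d\bar G(a_\lambda u_*+b_\lambda)$ has a positive finite limit for both choices of $c_\lambda$. Their ratio therefore converges in $(0,\infty)$, and the two limits differ by a dilation. By the direct part, $X\vee Y$ is one scaling limit.\CQFD

\subsection{The contribution of remote points}
{\it Proof of Corollary \ref{cor:main}:} In case ({\bf F}) with $\xi>p$, use \eqref{eq:potter} and dominated convergence. In case ({\bf G}), choose $\eps>0$ with $1/\eps>\max(p,2d/\kappa)$. In \eqref{eq:vm} we have $a(t+x)\leq a(t)+\eps x$ for $t$ near $t^*$ and $0\leq x<t^*-t$. This gives the bound of Davis and Resnick \cite{DR},
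$$\bar G(t+za(t))/\bar G(t)\leq2(1+\eps z)^{-1/\eps},\quad z\geq0.$$
Write $c=c(t)$, so that $\psi(c)=a(t)/t$ and $c\to0$. Then
$$\frac{T(t)}{c^d\bar G(t)}=\int_0^\infty\frac{\bar G\big(t+a(t)\psi(cr)/\psi(c)\big)}{\bar G(t)}\,d(r^d).$$
The integrand is at most $1$ and tends to $e^{-r^\kappa}$. By Potter's bounds at $0$, there is $r_0>0$ such that $\psi(cr)/\psi(c)\geq r^{\kappa/2}/2$ for $1\leq r\leq r_0/c$. By dominated convergence, the integral over $[0,r_0/c]$ tends to $\Gamma(1+d/\kappa)$. For $r>r_0/c$ we have $\psi(cr)\geq(1-H(r_0))/H(cr)$. The remaining integral is thus at most a constant times $\psi(c)^{1/\eps}c^{-d}\int h^{1/\eps}$, which tends to $0$. The last assertion of the corollary now follows from Theorem \ref{theo:main}.\CQFD

\noindent
{\it Proof of Proposition \ref{prop:Y}:} Take $g$ and $\varrho=\sum_jp_j\delta_{U_j}$ from Lemma \ref{lem:tech}, with the parameters given below. Let $G$ be the probability with $\bar G(t)=g(\log t)$ for $t\geq1$. Let $h_0(x)=\exp(-\|x\|^\kappa)$, and define the radial shape $h$ by
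$$|\{h>e^{-u}\}|=u^{d/\kappa}+\varrho([0,u)),\quad u>0.$$
This inserts in $h_0$ a flat annulus of volume $p_j$ at each height $e^{-U_j}$. So $h$ is continuous and equals $h_0$ near the origin. If $T_0$ denotes the function $T$ for the pair $(h_0,G)$, then
$$T(t)=T_0(t)+\int g(\log t+u)\,\varrho(du),\quad t\geq1,$$
and Corollary \ref{cor:main} applies to $T_0$.

For ({\bf F}), take $\theta_j=-\xi(1-2^{-j})$ and $\omega_j=1$. Then $\bar G\in RV_{-\xi}$ and $\ell=\int h_0^\xi+1$. On the other hand,
$$\ell_0=\int h_0^\xi+\sum_jp_je^{-\xi U_j}\leq\int h_0^\xi+\sum_je^{-\xi2^{-j}U_j},$$
which is less than $\ell$ if the $U_j$ are large enough.

For ({\bf G}), take $\theta_j=-(j+d/\kappa)$ and $\omega_j=|\theta_j|^{-d/\kappa}$. Then $\bar G$ is in the Gumbel domain, with $a(t)=t/|\theta_j|$ for $\log t\in[S_j,S_{j+1})$. For such $t$ we have $c(t)^d\sim\omega_j$, so $\ell=\ell_0+1$.\CQFD

\appendix
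\section{A technical lemma}
For a measure $\varrho$ on $[1,\infty)$ and a positive function $g$, write
$$\hat\varrho(\theta)=\int e^{\theta u}\varrho(du),\qquad K_\varrho g(s)=\frac1{g(s)}\int g(s+u)\,\varrho(du).$$

\begin{lemme}\label{lem:tech}
Let $0>\theta_1>\theta_2>\cdots$ and $\omega_j>0$ satisfy $\theta_{j+1}/\theta_j\to1$, $\omega_{j+1}/\omega_j\to1$ and $\omega_{j+1}>\omega_je^{\theta_{j+1}-\theta_j}$. There are a smooth decreasing function $g>0$ on $[0,\infty)$ with $g(0)=1$, points $0=S_1<S_2<\cdots$ with $S_{j+1}\geq S_j+1$, and a locally finite measure $\varrho=\sum_jp_j\delta_{U_j}$ on $[1,\infty)$, such that
$$(\log g)'(s)\sim\theta_j,\qquad K_\varrho g(s)\sim\omega_j$$
as $j\to\infty$, uniformly for $s\in[S_j,S_{j+1}]$. Moreover $p_je^{\theta_jU_j}\leq\omega_j$, and the $U_j$ can be taken larger than any prescribed sequence.
\end{lemme}
{\it Proof:} We construct by induction $\varrho_j=\sum_{i\leq j}p_i\delta_{U_i}$ and $g_j$ such that $\hat\varrho_j(\theta_j)=\omega_j$ and $g_j(s)=e^{\theta_js}$ for $s\geq S_j$. We start with $g_1(s)=e^{\theta_1s}$, any $U_1\geq1$, and $p_1=\omega_1e^{-\theta_1U_1}$.

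Suppose that step $j$ is done. Choose $\eps>0$ such that
\begin{equation}\label{eq:eps}
\eps\,e^{\theta_js}/g_j(s)\leq2^{-j}\min_{i\leq j}\omega_i,\quad0\leq s\leq S_j.
\end{equation}
Let $\omega(\theta)$ be log-linear on $[\theta_{j+1},\theta_j]$, with end values $\omega_{j+1}$ and $\omega_j+\eps$. On this interval, $\hat\varrho_j(\theta)\leq\omega_je^{\theta-\theta_j}<\omega(\theta)$. So $x(\theta)=\omega(\theta)-\hat\varrho_j(\theta)$ is positive, and $x(\theta_j)=\eps$.

Given $\delta>0$, choose $A$ and a smooth map $\Theta:\bbR^2\to[\theta_{j+1},\theta_j]$ with the following properties: $\Theta(z)=\theta_j$ for $|z|\leq S_j+U_j+1$, $\Theta(z)=\theta_{j+1}$ for $|z|\geq A$, and $|z||\nabla\Theta(z)|\leq\delta$ everywhere. A function of $\log|z|$ with small derivative will do. Put
$$\Psi(k,r)=k\log x(\Theta(k,r))+r\,\Theta(k,r).$$
Then $\nabla\Theta=O(\delta)$ and $\nabla\Psi=(\log x(\Theta),\Theta)+O(\delta)$. Here and below, the implied constants do not depend on $\delta$, on $A$, or on the number $U$ chosen next.

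Take any $U=U_{j+1}>2(A+U_j)$, and let $p=p_{j+1}=x(\theta_{j+1})e^{-\theta_{j+1}U}$. Then $\hat\varrho_{j+1}(\theta_{j+1})=\omega_{j+1}$. Set $g_{j+1}=g_j$ on $[0,S_j]$. For $s\geq S_j$, set
$$g_{j+1}(s)=p^{-k}e^{\Psi(k,r)}\quad\mbox{if } s=kU+r,\ k\in\{0,1,\ldots\},\ |r|\leq U-A.$$
This expression equals $e^{\theta_{j+1}s}$ when $|(k,r)|\geq A$, so the definition is consistent where two values of $k$ apply. We have $g_{j+1}=g_j$ on $[0,S_j+U_j]$, and $g_{j+1}(s)=e^{\theta_{j+1}s}$ for $s\geq S_{j+1}:=(A+1)U$.

Let $s=kU+r\geq S_j$ with $|r|\leq U/2$, and write $\Theta=\Theta(k,r)$. The estimates on the gradients give $(\log g_{j+1})'(s)=\Theta+O(\delta)$, as well as
$$\frac{g_{j+1}(s+U_i)}{g_{j+1}(s)}=e^{\Theta U_i+O(\delta)}\quad(i\leq j),\qquad p\,\frac{g_{j+1}(s+U)}{g_{j+1}(s)}=x(\Theta)e^{O(\delta)}.$$
Hence $K_{\varrho_{j+1}}g_{j+1}(s)=\omega(\Theta)e^{O(\delta)}$. We fix $\delta$ so that the relative errors in this formula and in that for $(\log g_{j+1})'$ are at most $2^{-j}$. For $s\leq S_j$, on the other hand,
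\begin{equation}\label{eq:incr}
K_{\varrho_{j+1}}g_{j+1}(s)-K_{\varrho_j}g_j(s)=e^{\Psi(1,s)}/g_j(s)=\eps\,e^{\theta_js}/g_j(s).
\end{equation}
This completes the induction step.

Let $g=\lim g_j$ and $\varrho=\lim\varrho_j$. Since $g=g_n$ on $[0,S_n+U_n]$, monotone convergence gives $K_\varrho g=\lim_nK_{\varrho_n}g_n$. For $s\in[S_j,S_{j+1}]$, \eqref{eq:eps} and \eqref{eq:incr} show that $K_\varrho g(s)$ differs from $K_{\varrho_{j+1}}g_{j+1}(s)$ by at most $2^{-j}\omega_j$. Finally, $\Theta\sim\theta_j$ and $\omega(\Theta)\sim\omega_j$ uniformly, which proves the lemma.\CQFD

\end{document}
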